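\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Transversely contact forms]{Transversely contact forms without
closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
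We show that the Weinstein conjecture fails when the closed contact
manifold is replaced by the leaf space of a taut foliation of a closed
manifold. Counterexamples exist in every odd codimension starting with
five. In codimension five, the ambient manifold has dimension seven and
zero first Betti number, the foliation is a Lie foliation, and the
transverse Reeb flow is a minimal extension of a horocycle flow. In
contrast, a taut transversely homogeneous form of codimension three always
has a closed characteristic. The Weinstein conjecture for manifolds is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

By the almost existence theorem of H. Hofer and E. Zehnder, \cite{HZ}, and
M. Struwe, \cite{St}, a proper Hamiltonian on $\R^{2n}$ has periodic
orbits on almost every regular level. V. Ginzburg and B. G\"urel,
\cite{GG}, proved a relative version for the levels near a symplectic
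submanifold. Results of this kind depend on the ambient manifold, and
E. Zehnder's torus, \cite{Ze}, shows that some hypothesis is needed: there
an entire interval of levels is free of periodic orbits. M. Usher,
\cite{Us}, found the same behavior in many other closed manifolds.

In the examples of Zehnder and Usher the symplectic class is irrational,
and the orbits fail to close up because they drift in an irrational
homology direction. One is thus led to ask whether compactness and
exactness alone force periodic orbits. The main case of this question is
the Weinstein conjecture, \cite{We}, according to which every Reeb flow on
a closed manifold has a closed orbit. It was proved by C. Viterbo,
\cite{Vi}, for hypersurfaces of contact type in $\R^{2n}$ and by
C. Taubes, \cite{Ta}, in dimension three.

This paper falls short of answering that question. We neither prove nor
disprove the Weinstein conjecture or the almost existence theorem for
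exact or rational symplectic manifolds. Our result is more modest: we
disprove the \emph{transverse} version of the conjecture, in which the
contact form lives on the leaf space of a foliation of a closed manifold.

The transverse version has easy counterexamples in which Stokes' formula
fails on the leaf space and the flow drifts in homology; see Example
\ref{ex:nontaut}. We rule these out by requiring the foliation to be taut.
The leaf space is then compact, exact, and of positive contact volume in
the homological sense. Nevertheless, starting with codimension five, its
Reeb flow can be aperiodic. Hence a proof of the Weinstein conjecture in
these dimensions must use more than these three properties.

The ingredients of the construction are known. The horocycle flow entered
this subject as a twisted geodesic flow with an aperiodic level; see
\cite{Gi} and \cite{GG}. That level does not have contact type. The group
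$\SL_2(\R)\ltimes\R^2$ is known to carry left-invariant contact forms;
see, e.g., \cite{Di}. The point we use is that their Reeb flows cover the
horocycle flow. This group has no cocompact lattice, and we obtain
compactness from a quaternion algebra, as in the classical Kuga families
of abelian surfaces. To pass to higher codimension we twist by algebraic
units, in the manner of \cite{Ge,MNW}. A different generalization of the
Weinstein conjecture, to $q$-contact manifolds, is studied in \cite{CF}.

The results are stated in Section \ref{sec:results}. Section
\ref{sec:prelim} collects the arithmetic input. The counterexamples are
constructed in Section \ref{sec:constr}, and codimension three is treated
in Section \ref{sec:three}. In Section \ref{sec:remarks}, we explain why
the construction does not give a counterexample on a manifold.

\section{Closed characteristics of transversely contact forms}
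\label{sec:results}

\subsection{Definitions}
Let $S$ be a closed connected manifold. A one-form $\alpha$ on $S$ has
\emph{class} $2k+1$ if $\alpha\wedge(d\alpha)^k$ vanishes nowhere and
$(d\alpha)^{k+1}=0$. Such a form determines two foliations, the
\emph{characteristic foliation} $\CC$ and the \emph{null foliation} $\NN$:
$$
T\CC=\ker d\alpha,\qquad T\NN=\ker\alpha\cap\ker d\alpha .
$$
They have codimensions $2k$ and $2k+1$. On every local leaf space of
$\NN$, the form $\alpha$ descends to a contact form, and the leaves of
$\CC$ project to its Reeb orbits.

\begin{Definition}
A \emph{closed characteristic} of $\alpha$ is a piecewise smooth loop
$\gamma$ in a leaf of $\CC$ with $\int_\gamma\alpha\neq0$. The form
$\alpha$ is \emph{taut} if $\alpha\wedge(d\alpha)^k\wedge\eta$ is a volume
form for some closed form $\eta$.
\end{Definition}

Thus a closed characteristic is a Reeb trajectory which returns to its
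initial null leaf after a non-zero time. When $\dim S=2k+1$, we can take
$\eta=1$, and the existence of a closed characteristic is the Weinstein
conjecture. The restriction of $\alpha$ to a leaf of $\CC$ is closed, so a
simply connected leaf contains no closed characteristics.

Tautness excludes homological drift in the leaf space. Indeed, let
$\theta$ be a closed one-form vanishing on $T\NN$, and let $R$ be a vector
field tangent to $\CC$ with $\alpha(R)=1$. By Stokes' formula,
\begin{equation}
\label{eq:drift}
\int_S\theta(R)\,\alpha\wedge(d\alpha)^k\wedge\eta
=\int_S\theta\wedge(d\alpha)^k\wedge\eta=0
\end{equation}
when $k\geq1$, just as on a closed contact manifold.

We call $\alpha$ \emph{transversely homogeneous} if there are a simply
connected Lie group $G$, a homomorphism $\rho\colon\pi_1(S)\to G$, and a
$\rho$-equivariant submersion $\delta\colon\tilde S\to G$, such that the
lift of $\alpha$ to the universal cover $\tilde S$ is the pull-back of a
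left-invariant contact form on $G$. Then $\NN$ is a Lie foliation and, in
particular, a Riemannian foliation.

\subsection{Counterexamples}
Our main result is the following.

\begin{Theorem}
\label{thm:main}
There exist a closed seven-manifold $S$ with $H^1(S;\R)=0$ and a
real-analytic, taut, transversely homogeneous form $\alpha$ of class five
on $S$ such that every leaf of $\CC$ is diffeomorphic to $\R^3$ and dense
in $S$. In particular, $\alpha$ has no closed characteristics.
\end{Theorem}

The condition $H^1(S;\R)=0$ was a part of the conjecture as originally
stated in \cite{We}.

\begin{Theorem}
\label{thm:all}
For every $k\geq2$, there exist a closed manifold of dimension $3k+1$ and
a real-analytic taut form of class $2k+1$ on it, all of whose
characteristic leaves are diffeomorphic to $\R^{k+1}$.
\end{Theorem}

In Hamiltonian terms, almost existence fails on a reduced space of an
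exact symplectic manifold.

\begin{Corollary}
\label{cor:ham}
There exist an exact symplectic ten-manifold $W$ and a coisotropic
submanifold $C\cong S\times(0,\infty)$ of $W$, with $S$ closed, having the
following property. Let $H\colon W\to\R$ be any smooth function which
restricts on $C$ to the second coordinate. Then the flow of $H$ preserves
the compact levels of $H|_C$, and no trajectory in $C$ returns to its
initial null leaf.
\end{Corollary}

\subsection{Class three}
Among transversely homogeneous forms, the class in Theorem \ref{thm:main}
cannot be lowered to three.

\begin{Theorem}
\label{thm:three}
Every taut, transversely homogeneous form of class three on a closed
manifold has a closed characteristic.
\end{Theorem}

\begin{Example}
\label{ex:nontaut}
Tautness is essential here. Let $\mathcal O$ be the ring of integers of a
totally real cubic field with embeddings $\sigma_1,\sigma_2,\sigma_3$, and
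let $U\cong\Z^2$ be its group of totally positive units. The group
$\mathcal O\rtimes U$ acts on
$\{(\xi,t)\in\R^3\times\R^3\mid t_1+t_2+t_3=0\}$ by
$$
\xi_i\mapsto\sigma_i(u)\xi_i+\sigma_i(z),\qquad
t_i\mapsto t_i+\log\sigma_i(u).
$$
By Dirichlet's unit theorem, the quotient is a closed five-manifold. The
form $\alpha=e^{-t_1}d\xi_1+dt_2$ descends to it, has class three, and is
transversely homogeneous. The leaves of $\CC$ are the images of the
three-planes on which $t_1$ and $\xi_1$ are constant. These planes have
trivial stabilizers because $\sigma_1$ is injective, so there are no
closed characteristics. Here $dt_2(R)=1$, in violation of
\eqref{eq:drift}.
\end{Example}

\section{Preliminaries}
\label{sec:prelim}

Denote by $z\mapsto\bar z$ the conjugation of $\Q(\sqrt2)$, and set
$$
D=\left\{\begin{pmatrix}z&w\\3\bar w&\bar z\end{pmatrix}\ \Big|\
z,w\in\Q(\sqrt2)\right\}\subset\Mat_2(\R).
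$$
This is the quaternion algebra $(2,3)_\Q$, of discriminant six, and
$D\otimes\R=\Mat_2(\R)$. The prime $3$ is inert in $\Q(\sqrt2)$, so the
norm of a non-zero element has even $3$-adic valuation. Hence
$z\bar z=3w\bar w$ only when $z=w=0$. In other words,
\begin{equation}
\label{eq:division}
m\in D\ \text{ and }\ \det m=0\quad\Longrightarrow\quad m=0 .
\end{equation}

Fix a maximal order $\Lambda\subset D$ containing all the matrices with
$z,w\in\Z[\sqrt2]$. It is a lattice in $\Mat_2(\R)$. Let
$\Gamma=\Lambda\cap\SL_2(\R)$ and
$$
n(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
$$
We will use two classical facts.

\begin{itemize}
\item[(F1)] $\Gamma$ is a cocompact lattice in $\SL_2(\R)$, and the
quotient of the hyperbolic plane by $\Gamma$ is an orbifold of genus zero;
see, e.g., \cite[Chapters 37 and 38]{Vo}.
\item[(F2)] Every orbit of the right action of $\{n(t)\}$ on
$\Gamma\backslash\SL_2(\R)$ is dense. This is Hedlund's theorem,
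\cite{He}.
\end{itemize}

Let $E\subset\Mat_2(\R)$ be the plane of matrices with zero first column.

\begin{Lemma}
\label{lem:E}
The plane $E$ meets $\Lambda$ only at zero and has dense image in the
torus $\Mat_2(\R)/\Lambda$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{eq:division}. If the image were
not dense, $E$ would lie in the kernel of a non-zero rational linear
functional. The trace form on $D$ is rational and non-degenerate, so this
functional is $q\mapsto\tr(mq)$ with $0\neq m\in D$. It vanishes on $E$
only if the second row of $m$ is zero, which contradicts
\eqref{eq:division}.
\end{proof}

\section{Constructions of counterexamples}
\label{sec:constr}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The manifold}
Let $\hat G=\SL_2(\R)\ltimes\Mat_2(\R)$, with the product
$$
(g,q)(g',q')=(gg',\,q+gq'),
$$
and let $\hat\Gamma=\Gamma\ltimes\Lambda$. Set
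$S=\hat\Gamma\backslash\hat G$. This is a bundle over
$\Gamma\backslash\SL_2(\R)$ with fiber the four-torus
$\Mat_2(\R)/\Lambda$. By (F1), it is a closed seven-manifold.

Since $-I\in\Gamma$, the base is the unit tangent bundle of the orbifold
in (F1). It is a Seifert manifold of genus zero with non-zero Euler
number, so its first Betti number is zero. The element $-I$ acts as $-1$
on the first cohomology of the fiber, which therefore has no non-zero
invariant classes. It follows that $H^1(S;\R)=0$.

\subsubsection{The form}
Define a left-invariant coframe on $\hat G$, and hence a coframe on $S$,
by
$$
g^{-1}dg=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
g^{-1}dq=\begin{pmatrix}x&x'\\y&y'\end{pmatrix}.
$$
The identities $d(g^{-1}dg)=-g^{-1}dg\wedge g^{-1}dg$ and
$d(g^{-1}dq)=-g^{-1}dg\wedge g^{-1}dq$ give
$$
db=-2a\wedge b,\qquad dy=x\wedge c+a\wedge y .
$$
Set
$$
\alpha=y+b,\qquad\eta=x'\wedge y' .
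$$
Then
\begin{equation}
\label{eq:dalpha}
d\alpha=x\wedge c+a\wedge(y-2b).
\end{equation}
The seven forms $y+b,\ x,\ c,\ a,\ y-2b,\ x',\ y'$ are again a coframe.
Hence $\alpha$ has class five and $\alpha\wedge(d\alpha)^2\wedge\eta$ is a
volume form. Since $\det g=1$, we have $\eta=dq_{12}\wedge dq_{22}$ on
$\hat G$. Thus $\eta$ is closed and $\alpha$ is taut.

Forgetting the second column of $q$ is a homomorphism
$\hat G\to\SL_2(\R)\ltimes\R^2$ with kernel $E$. The form $\alpha$ is the
pull-back of a left-invariant contact form under this homomorphism.
Passing to universal covers, we see that $\alpha$ is transversely
homogeneous. The null leaves are the right orbits of $E$.

\subsubsection{The characteristic leaves}
By \eqref{eq:dalpha}, the foliation $\CC$ is given by the equations
$a=c=x=0$ and $y=2b$. They define the Lie algebra of the subgroup
$$
N=\left\{\left(n(t),\begin{pmatrix}t^2&v_1\\2t&v_2\end{pmatrix}\right)\
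\Big|\ t,v_1,v_2\in\R\right\},
$$
which is diffeomorphic to $\R^3$. The leaves of $\CC$ are thus the orbits
of the right action of $N$ on $S$.

This action is free. Indeed, suppose that
$$
(\gamma,\ell)(g,q)=(g,q)(n(t),m),\qquad
(\gamma,\ell)\in\hat\Gamma,\quad(n(t),m)\in N .
$$
Then $\gamma=g\,n(t)\,g^{-1}$, and so $\det(\gamma-I)=0$. By
\eqref{eq:division}, $\gamma=I$. Hence $t=0$ and $m\in E$. Comparing the
second components, we obtain $\ell=gm\in E$. By Lemma \ref{lem:E},
$\ell=0$, and therefore $m=0$. Consequently, every leaf is diffeomorphic
to $\R^3$.

Finally, let $Z$ be the closure of a leaf. It is invariant under $E$.
Since $gE=E$ for all $g$, Lemma \ref{lem:E} shows that $Z$ is a union of
fibers of $S\to\Gamma\backslash\SL_2(\R)$. Its image in the base is closed
and invariant under $\{n(t)\}$. By (F2), $Z=S$. \qed

\subsection{Proof of Theorem \ref{thm:all}}
The form just constructed can be rescaled by a diffeomorphism. Let
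$u=3+2\sqrt2$ and $\mu=u^{2/3}$.

\begin{Lemma}
There is a real-analytic diffeomorphism $\varphi$ of $S$ with
$\varphi^*\alpha=\mu\alpha$ and $\varphi^*\eta=\mu^{-3}\eta$.
\end{Lemma}

\begin{proof}
The matrix $e=\diag(u,u^{-1})$ is a unit of $\Lambda$, and so
$\Lambda e=\Lambda$. Let $s=u^{-1/3}$. The map
$(g,q)\mapsto(g\diag(s,s^{-1}),\,qe)$ descends to a diffeomorphism of $S$.
It multiplies $b$ by $s^{-2}=\mu$, the form $y$ by $su=\mu$, and $\eta$ by
$u^{-2}=\mu^{-3}$.
\end{proof}

Let $T$ be the quotient of the $(\xi,\xi')$-plane by the lattice
$\{(z,\bar z)\mid z\in\Z[\sqrt2]\}$. Multiplication by the unit $u^{-2}$
induces the automorphism $\psi(\xi,\xi')=(\mu^{-3}\xi,\mu^3\xi')$ of $T$.

Set $j=k-2$ and let $\Z^j$ act on $S\times T^j\times\R^j$ as follows. The
$i$th generator acts by $\varphi$ on $S$, by $\psi$ on the $i$th copy of
$T$, and by adding $\log\mu$ to the coordinate $t_i$. The quotient $S_k$
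is a closed manifold of dimension $7+3j=3k+1$. Put $\tau=t_1+\dots+t_j$
and
$$
\beta_0=e^{-\tau}\alpha,\qquad\beta_i=e^{3t_i}d\xi_i\quad(1\leq i\leq j).
$$
The forms
$$
\alpha_k=\beta_0+\beta_1+\dots+\beta_j,\qquad
\eta_k=\eta\wedge d\xi_1'\wedge\dots\wedge d\xi_j'
$$
are $\Z^j$-invariant, $\eta_k$ is closed, and
$$
d\alpha_k=e^{-\tau}d\alpha+\sum_{i=1}^j dt_i\wedge(3\beta_i-\beta_0).
$$
Together with \eqref{eq:dalpha}, this shows that $d\alpha_k$ has constant
rank $4+2j=2k$. Its kernel is given by
$$
a=c=x=y-2b=0,\qquad dt_i=0,\qquad3\beta_i=\beta_0 .
$$
On this kernel $\alpha_k=(1+j/3)\beta_0$, which is a non-zero functional.
Hence $\alpha_k$ has class $2k+1$. Its null distribution is spanned by that
of $\alpha$ and the vectors $\partial/\partial\xi_i'$. The form $\eta_k$
restricts to a volume form on this distribution, so $\alpha_k$ is taut.

Every characteristic leaf lies in a fiber $S\times T^j\times\{t\}$ of
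$S_k$. It is an orbit of an action of $N\times\R^j$ on this fiber. Here
$N$ acts on $S$ as before and translates each $\xi_i$ through the
homomorphism $N\to\R$ given by the parameter of the matrix $n$, times a
constant. The group $\R^j$ translates the coordinates $\xi_i'$. An element
with a fixed point has trivial $N$-component, since $N$ acts freely on
$S$. Its $\R^j$-component is then also trivial, because the lattice
defining $T$ has no non-zero vector with $\xi=0$. Thus the leaves are
diffeomorphic to $\R^{3+j}=\R^{k+1}$. \qed

\subsection{Proof of Corollary \ref{cor:ham}}
Let $C=S\times(0,\infty)$, with coordinate $r$ on the second factor. The
form $d(r\alpha)$ has constant rank six and kernel $T\NN$. By Gotay's
theorem, \cite{Go}, it extends to a symplectic form on a tubular
neighborhood $W$ of the zero section in $T^*\NN\to C$, for which $C$ is
coisotropic. This form is exact because $W$ retracts onto $C$ by
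deformation.

The function $H|_C=r$ is constant on the null leaves, so $X_H$ is tangent
to $C$. On $C$, Hamilton's equation $i_{X_H}d(r\alpha)=-dr$ says that
$dr(X_H)=0$, $\alpha(X_H)=1$, and $i_{X_H}d\alpha=0$. A trajectory
returning to its null leaf could therefore be closed up within that leaf
to a closed characteristic of $\alpha$. This is impossible by Theorem
\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:three}}
\label{sec:three}

\subsection{Reduction to the holonomy group}
Let $G$, $\rho$, $\delta$ be as in the definition of transverse
homogeneity. Denote by $\alpha_G$ the contact form on $G$, by
$X\in\mathfrak g$ its Reeb field, and by $\Delta$ the image of $\rho$.
Since $S$ is closed, $\delta$ is a locally trivial fibration onto $G$.
This is Fedida's theorem; see \cite{Mo}. The fibers are connected because
$G$ is simply connected. Moreover, $\bar\Delta\backslash G$ is compact,
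being an image of $S$. We will say that $\Delta$ is cocompact.

It suffices to show that
\begin{equation}
\label{eq:goal}
\text{$\Delta$ contains a conjugate of $\exp(TX)$ for some $T\neq0$.}
\end{equation}
Indeed, assume that $g\exp(TX)=\rho(\sigma)g$ with $\sigma\in\pi_1(S)$.
Lift the path $g\exp(tX)$ to a path in $\tilde S$ starting at some point
$p$, and join its end to $\sigma p$ within a fiber of $\delta$. The result
projects to a loop in a leaf of $\CC$ over which $\alpha$ has integral
$T$.

Next we use tautness. Set $\vol=\alpha_G\wedge d\alpha_G$. For a
left-invariant vector field $Y$, write $d(i_Y\vol)=c_Y\vol$. If $f$ is a
smooth function on $\bar\Delta\backslash G$, then $f\,i_Y\vol$ defines a
form on $S$, and Stokes' formula gives
$$
\int_S(Yf+c_Yf)\,\alpha\wedge d\alpha\wedge\eta=0 .
$$
Taking $f=1$, we see that $c_Y=0$, i.e., $G$ is unimodular. The same
identity then shows that the push-forward of the volume of $S$ is a finite
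$G$-invariant measure on $\bar\Delta\backslash G$.

We also need two properties of $X$.
\begin{itemize}
\item[(X1)] $X\in[\mathfrak g,\mathfrak g]$. For a closed invariant
one-form $\theta$, the form $\theta(X)\vol=\theta\wedge d\alpha_G$ is the
differential of an invariant two-form. It vanishes by unimodularity.
\item[(X2)] If $[Y,X]=\kappa X$, then $\kappa=0$. This follows from
$\alpha_G([Y,X])=-d\alpha_G(Y,X)=0$.
\end{itemize}

A non-abelian simply connected unimodular group of dimension three is
$\operatorname{SU}(2)$, the Heisenberg group, the universal cover of the
group of Euclidean motions of the plane, $\operatorname{Sol}$, or
$\widetilde{\SL}_2(\R)$; see \cite{Mi}. We verify \eqref{eq:goal} in each
case.

\subsection{Compact and solvable groups}
In $\operatorname{SU}(2)$, we have $\exp(TX)=1$ for some $T>0$.

In the Heisenberg group, $X$ spans the center, by (X1). By cocompactness,
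the image of $\Delta$ spans the abelianization $\R^2$. Hence some
commutator in $\Delta$ is a non-trivial central element.

The other two solvable groups have the form $\R^2\rtimes\R$, and
$X\in\R^2$ by (X1). Let $P$ be the real span of $\Delta\cap\R^2$. Note
that $[\Delta,\Delta]\subset P$.

In the Euclidean case, every non-zero translation is conjugate to some
$\exp(TX)$, so we only need $P\neq0$. If $P=0$, then $\Delta$ is abelian.
If it contains an element with non-trivial rotation part, it fixes the
center of that rotation. Otherwise, it embeds into $2\pi\Z$ and is cyclic.
In neither case is it cocompact.

In $\operatorname{Sol}$, the vector $X$ lies on neither of the two
invariant axes, by (X2). The conjugates of the elements $\exp(TX)$ with
$T>0$ thus fill an open quadrant. By cocompactness, $\Delta$ contains an
element $\gamma_0\notin\R^2$. After a conjugation, $\gamma_0$ lies in the
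factor $\R$. The space $P$ is $\gamma_0$-invariant, so it is zero, an
axis, or $\R^2$. In the first two cases, the image of $\Delta$ in $G/P$ is
abelian and hence centralizes $\gamma_0$. This forces
$\Delta\subset P\rtimes\R$, contradicting cocompactness. Therefore
$\Delta\cap\R^2$ contains a lattice, and a lattice meets every open
quadrant.

\subsection{The group $\widetilde{\SL}_2(\R)$}
By (X2), $X$ is not nilpotent, so it is elliptic or hyperbolic. Let
$\Delta'$ be the image of $\Delta$ in $\PSL_2(\R)$. Its closure is
cocompact and has finite invariant covolume. By Borel's density theorem
(see \cite[Chapter V]{Ra}), the Lie algebra of the closure is an ideal.
Thus $\Delta'$ is either dense or a cocompact lattice.

Assume that $X$ is elliptic. The conjugates of $\exp(\R X)$ contain the
center of $G$ and all lifts of elliptic elements. If $\Delta'$ is dense,
it contains a non-trivial elliptic element. If $\Delta'$ is a lattice,
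then $\Delta$, being cocompact, has finite index in the preimage of
$\Delta'$. It then contains a non-trivial central element.

Assume now that $X$ is hyperbolic. The conjugates of the elements
$\exp(TX)$, $T\neq0$, are exactly the hyperbolic elements whose
translation number on the universal cover of $\R P^1$ is zero. Whether it
is dense or a lattice, $\Delta'$ contains two hyperbolic elements whose
axes are disjoint and have no common end-point. After a conjugation, they
are represented by
$$
A_\nu=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix},\quad\nu>1,
\qquad\text{and}\qquad B=\begin{pmatrix}p&q\\r&s\end{pmatrix},
$$
where the fixed points of $B$ are finite, non-zero, and of the same sign.
Their product is $-q/r$, so $qr<0$. Hence
$$
\tr[A_\nu,B]=2-qr(\nu-\nu^{-1})^2>2 .
$$
The commutator of lifts of $A_\nu$ and $B$ to $G$ does not depend on the
lifts and thus belongs to $\Delta$. As $\nu$ decreases to one, this
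commutator remains hyperbolic and tends to the identity. The translation
number is continuous and takes integer values on hyperbolic elements. It
is therefore zero along this path, which proves \eqref{eq:goal}. \qed

\section{Concluding remarks}
\label{sec:remarks}

There are three obvious ways to try to turn Theorem \ref{thm:main} into a
statement about manifolds, and each of them loses one hypothesis.

One could try to remove the null leaves. This would require a cocompact
lattice in $\SL_2(\R)\ltimes\R^2$. Such a lattice would meet $\R^2$ in a
lattice, so its linear part would be conjugate into $\SL_2(\Z)$, which is
not cocompact.

One can make the null leaves symplectic. The form $d(r\alpha)+\eta$ is
symplectic on $S\times(0,\infty)$, and the Hamiltonian $r$ has no periodic
orbits. However, on the torus fiber, $\eta$ is a constant form of rank two
whose kernel contains no non-zero lattice vector, by \eqref{eq:division}.
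Its class is thus not proportional to a rational one, and the irrationality
of Zehnder's example reappears.

Finally, one can add cotangent directions along the null leaves, as in
Corollary \ref{cor:ham}. This keeps the symplectic form exact, but the
levels of the pull-back of $r$ are no longer compact. We have no control
over the periodic orbits created by closing them up.

\begin{thebibliography}{MNW}

\bibitem[CF]{CF}
\emph{Contact foliations without compact leaves}, preprint,
arXiv:2612.47102.

\bibitem[Di]{Di}
A. Diatta, Left invariant contact structures on Lie groups,
\emph{Differential Geom. Appl.} \textbf{26} (2008), 544--552.

\bibitem[Ge]{Ge}
H. Geiges, Symplectic manifolds with disconnected boundary of contact
type, \emph{Internat. Math. Res. Notices} (1994), no. 1, 23--30.

\bibitem[Gi]{Gi}
V. L. Ginzburg, On the existence and non-existence of closed trajectories
for some Hamiltonian flows, \emph{Math. Z.} \textbf{223} (1996), 397--409.

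\bibitem[GG]{GG}
V. L. Ginzburg, B. Z. G\"urel, Relative Hofer--Zehnder capacity and
periodic orbits in twisted cotangent bundles, \emph{Duke Math. J.}
\textbf{123} (2004), 1--47.

\bibitem[Go]{Go}
M. J. Gotay, On coisotropic imbeddings of presymplectic manifolds,
\emph{Proc. Amer. Math. Soc.} \textbf{84} (1982), 111--114.

\bibitem[He]{He}
G. A. Hedlund, Fuchsian groups and transitive horocycles, \emph{Duke Math.
J.} \textbf{2} (1936), 530--542.

\bibitem[HZ]{HZ}
H. Hofer, E. Zehnder, \emph{Symplectic Invariants and Hamiltonian
Dynamics}, Birkh\"auser, 1994.

\bibitem[MNW]{MNW}
P. Massot, K. Niederkr\"uger, C. Wendl, Weak and strong fillability of
higher dimensional contact manifolds, \emph{Invent. Math.} \textbf{192}
(2013), 287--373.

\bibitem[Mi]{Mi}
J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv.
Math.} \textbf{21} (1976), 293--329.

\bibitem[Mo]{Mo}
P. Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.

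\bibitem[Ra]{Ra}
M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer,
1972.

\bibitem[St]{St}
M. Struwe, Existence of periodic solutions of Hamiltonian systems on
almost every energy surface, \emph{Bol. Soc. Brasil. Mat.} \textbf{20}
(1990), 49--58.

\bibitem[Ta]{Ta}
C. H. Taubes, The Seiberg--Witten equations and the Weinstein conjecture,
\emph{Geom. Topol.} \textbf{11} (2007), 2117--2202.

\bibitem[Us]{Us}
M. Usher, Many closed symplectic manifolds have infinite Hofer--Zehnder
capacity, arXiv:1101.4986.

\bibitem[Vi]{Vi}
C. Viterbo, A proof of Weinstein's conjecture in $\R^{2n}$, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{4} (1987), 337--356.

\bibitem[Vo]{Vo}
J. Voight, \emph{Quaternion Algebras}, Springer, 2021.

\bibitem[We]{We}
A. Weinstein, On the hypotheses of Rabinowitz' periodic orbit theorems,
\emph{J. Differential Equations} \textbf{33} (1979), 353--358.

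\bibitem[Ze]{Ze}
E. Zehnder, Remarks on periodic solutions on hypersurfaces, in
\emph{Periodic Solutions of Hamiltonian Systems and Related Topics},
Reidel, 1987, 267--279.

\end{thebibliography}

\end{document}
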